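# Uniform Sampling Minimizes the Age of Information over FIFO Channels without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a source should take samples if they reach a monitor through a first-in first-out (FIFO) channel and no acknowledgements come back. The goal is to minimize a time-average penalty of the age of information under a limit on the sampling frequency. Uniform sampling was known to be the best renewal policy for a queue with exponential service times. We prove that it is optimal among all feedback-free policies, for every convex penalty and for a class of channels that includes queues with stationary service times, fading links, and tandems of these. For the average age in a queue with i.i.d. service times, it remains optimal when samples are erased, and we find the optimal period explicitly. Convexity of the penalty is necessary for the general theorem. It is also essential that the frequency is limited rather than prescribed: at a prescribed high frequency, random sampling can beat uniform sampling.

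## I. Introduction

Consider a sensor that reports to a monitor over a one-way link. The sensor takes samples at times $0\le S_1\le S_2\le\cdots$ and puts each one, with its time stamp, into a FIFO channel, such as a queue with random service times. Sample $i$ leaves the channel at time $D_i$. An initial sample with $S_0=D_0=0$ is known to the monitor. The *age of information* [1] is
$$\Delta(t)=t-\max\{S_i:\text{sample } i\text{ has been received by time }t\}.$$
The cost of a sampling policy is
$$\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T g(\Delta(t))\,dt,\tag{1}$$
where the *penalty* $g:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and nonconstant, with $g(0)=0$. The number $N(T)$ of samples $i\ge1$ taken by time $T$ must satisfy
$$\limsup_{T\to\infty}\frac1T\,\mathbb E[N(T)]\le f_{\max},\qquad f_{\max}\in(0,\infty].\tag{2}$$

Since there is no feedback, the sampling times are independent of the channel. They are otherwise arbitrary, and may be random, bursty or nonstationary. The customary choice is *uniform sampling*, $S_i=i\beta$. Whether such determinacy minimizes the age was asked in [2], and answered there for renewal sampling and exponential service. To our knowledge, the question has remained open for a general service distribution, even for a single queue and $g(a)=a$.

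The obstacle is that the age weights the delay of each sample by the gap that precedes it. A long gap shortens that delay, so irregular sampling benefits from a negative correlation, and the cost is not convex in the schedule. Our contributions are the following.

- Uniform sampling minimizes (1) subject to (2) for every convex penalty and every stationary FIFO channel, as defined in Section III. The search over all policies thus reduces to a search over one number (Theorem 1).
- For the average age in a queue with i.i.d. service times, uniform sampling stays optimal under independent erasures. We give the optimal period and the minimum age explicitly (Theorem 2).
- At a prescribed frequency, uniform sampling is the best renewal policy if at most half of its samples have to wait. The constant one half is sharp, so the fixed-frequency question of [2] has a negative answer in general (Theorem 3).
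- For every nonconvex penalty, uniform sampling is suboptimal on some stationary FIFO channel (Theorem 4). In signal-independent remote estimation, it is optimal for the Wiener and unstable Ornstein–Uhlenbeck processes, but not always for stable ones.

## II. Related Work

The first related line of work concerns the age in queues. Kaul, Yates and Gruteser [1] compared the M/M/1, M/D/1 and D/M/1 queues. The closest result to ours is due to Talak, Karaman and Modiano [2]. They proved that D/M/1 has the smallest average age among FIFO GI/M/1 queues with the same rates, and that D/D/1 is best when the service distribution can also be chosen. General formulas and bounds for the GI/GI/1 queue appear in [3], and erasures in the M/M/1 queue were studied in [4]. In [5], [6], the update interval of a periodic source is tuned using bounds on the age. Equidistant sampling is optimal for a preemptive server with geometric service [7], whereas constant schedules can be suboptimal when a feedback-free sender chooses among blocklengths [8]. With immediate acknowledgements, the optimal samplers are threshold policies [9]–[11]. We treat the frequency constraint with a Lagrange multiplier, as in [9], [10].

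The second line is the principle that regular arrivals minimize queueing *delay*. It goes back to Rogozin [12] and Hajek [13], and was extended to max-plus networks through multimodularity [14]. Our channel model is a time-varying form of the max-plus description of such networks [15]. Our Lemma 3 uses the known link between submodularity, translation invariance and convexity [14], [16]. For delay, convexity and Jensen's inequality give optimality at every fixed frequency. Theorem 3 shows that this conclusion is false for the age. The additional step in our proof is that a certain quadratic form becomes nonnegative once the period is chosen optimally.

## III. Main Result

Let $\Pi$ be the set of random sequences $0=S_0\le S_1\le\cdots$ that tend to infinity and are independent of the channel. A policy in $\Pi$ is *feasible* if it satisfies (2). We write $X_i=S_i-S_{i-1}$.

A *stationary FIFO channel* is a jointly measurable family of random functions $\Phi_{j,i}:\mathbb R\to\mathbb R$, indexed by integers $j\le i$, with delivery times
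$$D_i=\max_{1\le j\le i}\Phi_{j,i}(S_j).\tag{3}$$
One may think of $\Phi_{j,i}(t)$ as the delivery time of sample $i$ if samples $j,\dots,i$ enter an empty channel at time $t$. We assume:

- **(C1)** $\Phi_{j,i}$ is nondecreasing, and $t\le\Phi_{j,i}(t)\le\Phi_{j,i+1}(t)$.
- **(C2)** For all $a\in\mathbb R$ and $k\in\mathbb Z$, the family $(\Phi_{j+k,i+k}(t+a)-a)_{j,i,t}$ has the same law as $(\Phi_{j,i}(t))_{j,i,t}$.
- **(C3)** $\mathbb E[\Phi_{j,i}(0)]<\infty$.

Examples include:

1. *A single-server queue.* The service times $Y_i\ge0$ form any stationary sequence with finite mean, and $\Phi_{j,i}(t)=t+Y_j+\cdots+Y_i$.
2. *A fading link.* The rate $R(t)\ge0$ is a stationary process, independent of the stationary packet lengths $L_i$. Put $\phi_i(t)=\inf\{t'\ge t:\int_t^{t'}R\ge L_i\}$. The recursion $D_i=\phi_i(\max(S_i,D_{i-1}))$ gives (3) with $\Phi_{j,i}=\phi_i\circ\cdots\circ\phi_j$. Here (C3) is an assumption on the link.
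3. *A propagation delay* $Z\ge0$ with finite mean, for which $\Phi_{j,i}(t)=t+Z$.
4. *A tandem.* Two independent channels $\Phi$ and $\Phi'$ in series form the channel $\max_{j\le k\le i}\Phi'_{k,i}\circ\Phi_{j,k}$.

For $\beta\ge0$ define
$$\tau_\beta=\sup_{k\ge0}\Phi_{-k,0}(-k\beta),\qquad C(\beta)=\int_0^1\mathbb E[g(\tau_\beta+u\beta)]\,du.\tag{4}$$
For $\beta>0$, $\tau_\beta$ is the steady-state delay under uniform sampling. Both quantities may be infinite.

**Theorem 1.** *Let the channel be a stationary FIFO channel and let $g$ be convex. Then $C$ has a minimizer $\beta^*$ on $[1/f_{\max},\infty)$, and every feasible policy satisfies*
$$\liminf_{T\to\infty}\frac1T\,\mathbb E\int_0^Tg(\Delta(t))\,dt\ \ge\ C(\beta^*).\tag{5}$$
*If $\beta^*>0$, uniform sampling with period $\beta^*$ is optimal and has cost $C(\beta^*)$.*

*Proof.* See Section IV. ∎

One can take $\beta^*>0$ whenever $f_{\max}<\infty$. One can also do so whenever the channel contains a queue with $\mathbb E[Y_i]>0$, because then $\mathbb E[\tau_0]=\infty$ and $C(0)=\infty$.

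### A. The Optimal Period, with or without Erasures

Consider a single queue with i.i.d. service times distributed as $Y$, where $\mathbb E[Y]>0$ and $\mathbb E[Y^2]<\infty$. After service, each sample is erased with probability $r\in[0,1)$, independently of everything else. Put
$$b=\frac{1+r}{2(1-r)},\qquad \beta_0=\min\Big\{\beta:\ \sum_{n\ge1}\Pr[Y_1+\cdots+Y_n>n\beta]\le b\Big\}.\tag{6}$$

**Theorem 2.** *For this channel and $g(a)=a$, uniform sampling with period $\beta^*=\max(\beta_0,1/f_{\max})$ is optimal among all feasible policies. The minimum average age is*
$$b\beta^*+\mathbb E[Y]+\sum_{n\ge1}\frac1n\,\mathbb E\big[(Y_1+\cdots+Y_n-n\beta^*)^+\big].\tag{7}$$

*Proof.* See Section IV-E. ∎

### B. Prescribed Sampling Frequency

Keep the same queue, with $r=0$. By Theorem 2, uniform sampling is optimal at every prescribed frequency up to $1/\beta_0$. For higher frequencies we consider i.i.d. gaps, as in [2], with mean $\beta>\mathbb E[Y]$ and finite variance. The steady-state average age is then [1]
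$$A(X)=\frac{\mathbb E[X^2]/2+\mathbb E[XW]}{\beta}+\mathbb E[Y],\tag{8}$$
where $W$ is the waiting time of the sample that ends the gap $X$. We write $W_\beta$ and $A(\beta)$ when $X\equiv\beta$.

**Theorem 3.** *For every such $X$,*
$$A(X)\ge A(\beta)+\Big(\frac12-\Pr[W_\beta>0]\Big)\frac{\operatorname{Var}X}{\beta}.\tag{9}$$
*Conversely, for every $p>1/2$ there are $Y$, $\beta$ and $X$ with $\Pr[W_\beta>0]<p$ and $A(X)<A(\beta)$.*

*Proof.* See Appendix D. ∎

### C. Nonconvex Penalties and Remote Estimation

**Theorem 4.** *In each of the following cases, some feasible deterministic policy has a cost strictly below the infimum over feasible uniform policies.*

*(a) The penalty is any nonconvex penalty, and the stationary FIFO channel and $f_{\max}$ are suitably chosen.*

*(b) The penalty is $g(a)=1-e^{-a}$, $f_{\max}=\infty$, and the channel is a queue with suitable bounded i.i.d. service times.*

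*Proof.* See Appendix E. ∎

Suppose now that the sampled signal obeys $dO_t=\rho O_t\,dt+d\mathsf W_t$, where $\mathsf W$ is a Wiener process and $O_0$ is known. Let the signal, the sampling times and the channel be mutually independent. By the Markov property, the minimum mean square error at age $a$ is $g(a)=\int_0^ae^{2\rho x}dx$. See [10] for $\rho=0$ and [11] for the Ornstein–Uhlenbeck case. Theorem 1, and Theorem 4(b) after rescaling time, give the following dichotomy.

**Corollary 1.** *Uniform sampling minimizes the time-average mean square error among signal-independent feedback-free policies, for every $f_{\max}$ and every queue with i.i.d. service times of finite positive mean, if and only if $\rho\ge0$.*

## IV. Proof of the Main Result

The proof has four steps. We first write the cost as a sum over samples, in which each term is a gap times a per-sample cost. We then show that an affine lower bound on the per-sample cost gives a global lower bound, provided that a trigonometric series is nonnegative. Next, we prove that the per-sample cost is convex. Finally, we check that a tangent plane at the best period has the required positivity.

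To treat Theorems 1 and 2 together, we allow erasures in the first two steps. Let $G_i$ be the number of consecutive erasures starting with sample $i$, so that $\Pr[G_i\ge l]=r^l$. In Theorem 1, $G_i=0$. We extend $g$ by zero to negative arguments, and write $\wedge$ and $\vee$ for minimum and maximum.

### A. Problem Reformulation

For $s>0$, let $D(s)$ be the first time at which a sample taken at or after $s$ is received. Since deliveries occur in order, $D(s)=D_{i+G_i}$ for $s\in(S_{i-1},S_i]$. The next identity is a version of the sample-path decompositions in [1], [3].

**Lemma 1.** *For every measurable $h\ge0$ and every $T>0$,*
$$\int_0^Th(\Delta(t))\,dt=\int_0^Th\big((D(s)\wedge T)-s\big)\,ds.$$

*Proof.* See Appendix A. ∎

Under uniform sampling, (C2) shows that $D_i-S_i$ has the law of $\max_{0\le k<i}\Phi_{-k,0}(-k\beta)$, which increases to $\tau_\beta$. Dropping the truncation at $T$ in Lemma 1, we find that the cost of uniform sampling is at most
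$$\int_0^1\mathbb E\big[g(\tau_\beta+G\beta+u\beta)\big]\,du,\tag{10}$$
where $G$ is an independent copy of $G_1$. For $r=0$ this is $C(\beta)$. It remains to prove matching lower bounds.

### B. A Lagrangian Lower Bound

Fix $\beta\ge1/f_{\max}$. A *$T$-schedule* is a deterministic sequence $0=S_0\le\cdots\le S_n=T$, extended by $S_j=j\beta$ for $j<0$ and $S_j=T+(j-n)\beta$ for $j>n$. Only samples $j\ge1$ are sent, so $D_i$ is still given by (3). Put $\delta_j=X_j-\beta$. This vanishes unless $1\le j\le n$.

**Lemma 2.** *Let $g$ be a convex Lipschitz penalty. Let $c\ge0$, let $(v_k)_{k\in\mathbb Z}$ be real and absolutely summable, and let $B\ge0$ be an integrable random variable. Assume that $v$ has finite support or that the channel is that of Theorem 2. Suppose that for every $T$ and every $T$-schedule there are random variables $\underline D_i,B_i,B_i'$ $(i\ge1)$, independent of the erasures, with each $B_i$ and $B_i'$ distributed as $B$, such that*

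- **(V1)** $\underline D_i\le S_i+B_i$ *and* $\underline D_i\le D_i\vee B_i'$;
- **(V2)** *for* $1\le i\le n$,
$$\int_0^1\mathbb E\big[g(\underline D_{i+G_i}-S_i+uX_i)\big]du\ \ge\ c+\sum_kv_k\delta_{i-k}.$$

*Suppose also that*

- **(V3)** $\sum_kv_k\cos k\theta\ge0$ *for all* $\theta$;
- **(V4)** $\sigma:=\sum_kv_k$ *satisfies* $\sigma\,(\beta-1/f_{\max})=0$.

*Then every feasible policy satisfies $\liminf_{T\to\infty}\frac1T\mathbb E\int_0^Tg(\Delta(t))dt\ge c$.*

*Proof.* See Appendix B. ∎

Here $\underline D_i$ is a surrogate for the delivery time. The number $\sigma\beta^2$ is the Lagrange multiplier of (2), and (V4) is complementary slackness.

### C. Convexity of the Per-Sample Cost

Let $g$ be convex, with right derivative $g'$, and fix an integer $m\ge1$. The functions $g_m(a)=\int_0^a(g'(x)\wedge m)\,dx$ are convex Lipschitz penalties that increase to $g$. For $s\in\mathbb R$ and $t=(t_0,\dots,t_m)\in\mathbb R^{m+1}$, define
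$$F(s,t)=\mathbb E\Big[g_m\Big(\max_{0\le k\le m}\Phi_{-k,0}(t_k)-s\Big)\Big].$$
This is finite by (C2) and (C3).

**Lemma 3.** *$F$ is convex on $\mathbb R^{m+2}$.*

*Proof.* See Appendix C. ∎

For $x=(x_0,\dots,x_{m-1})\in\mathbb R^m$, put $t_0(x)=0$ and $t_k(x)=-(x_0+\cdots+x_{k-1})$. Define
$$\Psi(x)=\int_0^1F(-ux_0,t(x))\,du,\qquad C_m(\beta)=\Psi(\beta,\dots,\beta).$$
Both functions are finite and convex. Since $F$ is nondecreasing in each $t_k$, the function $\Psi$ is nonincreasing in $x_1,\dots,x_{m-1}$. Jensen's inequality and $\Phi_{0,0}(0)\ge0$ give
$$C_m(\beta)\ge g_m(\beta/2)\ge g_1(\beta/2),\tag{11}$$
and the right side tends to infinity with $\beta$.

### D. Proof of Theorem 1

Let $\beta_m$ minimize $C_m$ on $[1/f_{\max},\infty)$. By optimality, $C_m$ has a subgradient $\sigma\ge0$ at $\beta_m$ with $\sigma(\beta_m-1/f_{\max})=0$. For a finite convex function $\Psi$ and a linear map $\Lambda$, the chain rule $\partial(\Psi\circ\Lambda)(\beta)=\Lambda^{\mathsf T}\partial\Psi(\Lambda\beta)$ holds [17, Thm. 23.9]. Hence $\Psi$ has a subgradient $(v_0,\dots,v_{m-1})$ at $(\beta_m,\dots,\beta_m)$ with $\sum_kv_k=\sigma$. Set all other $v_k$ to zero.

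We apply Lemma 2 with penalty $g_m$, $\beta=\beta_m$ and $c=C_m(\beta_m)$. Condition (V4) holds by construction. The monotonicity of $\Psi$ forces $v_k\le0$ for $k\ge1$, so
$$\sum_kv_k\cos k\theta\ \ge\ \sum_kv_k=\sigma\ \ge\ 0.$$
This is (V3). For a $T$-schedule, define
$$\underline D_i=\max_k\Phi_{i-k,i}(S_{i-k}),\qquad B_i=\max_k\Phi_{i-k,i}(S_i)-S_i,\qquad B_i'=\max_k\Phi_{i-k,i}(0),$$
with all maxima over $0\le k\le m$. By (C2), both $B_i$ and $B_i'$ have the law of the integrable variable $B=\max_k\Phi_{-k,0}(0)$.

Monotonicity gives $\underline D_i\le S_i+B_i$. A term of $\underline D_i$ is at most $D_i$ if $i-k\ge1$. Otherwise $S_{i-k}\le0$, and the term is at most $B_i'$. This proves (V1). By (C2), the left side of (V2) equals $\Psi(X_i,\dots,X_{i-m+1})$, so (V2) is the subgradient inequality.

Since $g\ge g_m$, Lemma 2 shows that the left side of (5) is at least $C_m(\beta_m)$ for every $m$. By monotone convergence, $C_m\uparrow C$ pointwise. Thus $C_m(\beta_m)$ increases to a limit $c_\infty\le\inf_{\beta\ge1/f_{\max}}C(\beta)$.

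If $c_\infty=\infty$, every feasible $\beta$ is a minimizer and (5) holds. Otherwise, (11) shows that $(\beta_m)$ has a convergent subsequence, with limit $\beta^*$. Along it, for each fixed $k$,
$$C_k(\beta^*)=\lim_mC_k(\beta_m)\le c_\infty.$$
Letting $k\to\infty$ gives $C(\beta^*)\le c_\infty$. So $\beta^*$ is a minimizer and (5) holds. The upper bound (10) completes the proof. ∎

### E. Proof of Theorem 2

With erasures, the per-sample cost also increases with future gaps, so the sign argument above does not give (V3). We use the ladder structure of a random walk instead.

We need the following classical facts [18]. Let $R_n$ be a random walk with $R_0=0$ and i.i.d. square-integrable increments, and let $\overline R=\sup_nR_n$.

- $\mathbb E[\overline R]=\sum_{n\ge1}\mathbb E[R_n^+]/n$ (Spitzer's formula).
- $\mathbb E[\overline R]<\infty$ if $\mathbb E[R_1]<0$ (Kiefer and Wolfowitz).
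- $\overline R=\infty$ almost surely if $\mathbb E[R_1]\ge0$ and $R_1\not\equiv0$.

*Step 1: The best uniform policy.* Let $w(\beta)=\mathbb E[\sup_{k\ge0}\sum_{j=1}^k(Y_{-j}-\beta)]$. Since $\mathbb E[G]+\frac12=b$, the bound (10) equals
$$H(\beta)=b\beta+\mathbb E[Y]+w(\beta).$$
By Spitzer's formula,
$$w(\beta)=\int_\beta^\infty\sum_{n\ge1}\Pr[Y_1+\cdots+Y_n>nx]\,dx.$$
The integrand is nonincreasing and right-continuous. It is infinite for $x<\mathbb E[Y]$ and tends to zero as $x\to\infty$. Hence $\beta_0$ is well defined and positive, $\beta^*$ minimizes $H$ on $[1/f_{\max},\infty)$, and $H(\beta^*)$ equals (7).

*Step 2: Removing ties.* Fix $\epsilon\in(0,\mathbb E[Y])$. Put $\tilde Y_i=Y_i-\epsilon U_i$, where the $U_i$ are i.i.d. uniform on $[0,1]$ and independent of everything else. Define $\tilde w$ and $\tilde H$ with $\tilde Y$ in place of $Y$. The function $\tilde H$ is lower semicontinuous, is finite exactly on $(\mathbb E[\tilde Y],\infty)$, and tends to infinity at infinity. It therefore has a minimizer $\beta>\mathbb E[\tilde Y]$ on $[1/f_{\max},\infty)$. Since $\tilde Y\ge Y-\epsilon$,
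$$c:=\tilde H(\beta)\ge H(\beta+\epsilon)-(b+1)\epsilon\ge H(\beta^*)-(b+1)\epsilon.\tag{12}$$

The walk $k\mapsto\sum_{j=1}^k(\tilde Y_{i-j}-\beta)$ has negative drift and increments with a density. So it attains its maximum at an almost surely unique index $K_i\ge0$. By the strong law of large numbers, this index is locally constant as a function of $\beta$. The maximum is therefore a convex function of $\beta$ with derivative $-K_i$. By convexity, its difference quotients near $\beta$ are dominated by an integrable one. Thus $\kappa:=\mathbb E[K_i]$ is finite and $\tilde H'(\beta)=b-\kappa$. Optimality of $\beta$ gives
$$\kappa\le b,\qquad (b-\kappa)(\beta-1/f_{\max})=0.\tag{13}$$

*Step 3: Conditions (V1), (V2) and (V4).* For a $T$-schedule, put
$$\underline D_i=S_{i-K_i}+\sum_{j=i-K_i}^i\tilde Y_j,\qquad B_i=B_i'=\Big(\sum_{j=i-K_i}^i\tilde Y_j\Big)^+.$$
The index $K_i$ does not depend on the schedule. The sum is integrable, with mean $\mathbb E[\tilde Y]+\tilde w(\beta)+\kappa\beta$. Clearly $\underline D_i\le S_i+B_i$. If $i-K_i\ge1$, then $\underline D_i\le D_i$ by (3). Otherwise $\underline D_i\le B_i'$. So (V1) holds.

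With $q_k=\Pr[K_0>k]$, we have
$$\mathbb E[\underline D_i]-S_i=\mathbb E[\tilde Y]+\tilde w(\beta)-\sum_{k\ge0}q_k\delta_{i-k},\qquad \mathbb E[S_{i+G_i}]-S_i=\sum_{l\ge1}r^lX_{i+l}.$$
Since $g(a)\ge a$ on $\mathbb R$, the left side of (V2) is at least
$$c+\frac{\delta_i}2+\sum_{l\ge1}r^l\delta_{i+l}-(1-r)\sum_{l,k\ge0}r^lq_k\delta_{i+l-k}.$$
This is (V2) for the absolutely summable sequence $v$ with
$$\hat v(z):=\sum_kv_kz^k=\frac12+\frac{r\bar z}{1-r\bar z}-\frac{1-r}{1-r\bar z}\sum_{k\ge0}q_kz^k,\qquad|z|=1.$$
In particular $\sigma=\hat v(1)=b-\kappa\ge0$, and (V4) follows from (13).

*Step 4: Condition (V3).* Let $z=e^{\mathrm i\theta}\ne1$ and $\chi=\mathbb E[z^{K_0}]$. We use the identities
$$\sum_kq_kz^k=\frac{1-\chi}{1-z},\qquad \frac{1-rz}{(1-r)(1-z)}=b+\frac{\mathrm i}2\cot\frac\theta2,\qquad \operatorname{Re}\Big[\frac12+\frac{r\bar z}{1-r\bar z}\Big]=\frac{1-r^2}{2|1-rz|^2}.$$
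They give
$$\frac{|1-rz|^2}{(1-r)^2}\operatorname{Re}\hat v(z)=b-\operatorname{Re}\Big[(1-\chi)\Big(b+\frac{\mathrm i}2\cot\frac\theta2\Big)\Big]=b\operatorname{Re}\chi-\frac12\cot\frac\theta2\,\operatorname{Im}\chi.\tag{14}$$

Let $\alpha_n$ be the probability that the walk first becomes positive at step $n$, and let $\alpha=\sum_n\alpha_n<1$. The index $K_0$ is the last strict ascending ladder epoch, or zero if there is none. The strong Markov property gives $\chi=(1-\alpha)/(1-\sum_n\alpha_nz^n)$. Equivalently, with $\nu_n=\alpha_n/(1-\alpha)\ge0$,
$$\frac1\chi=1+\sum_{n\ge1}\nu_n(1-z^n),\qquad\sum_{n\ge1}n\nu_n=\kappa.$$
Hence $\operatorname{Re}\chi\ge|\chi|^2$. Since $|\sin n\theta|\le n|\sin\theta|$, we also have
$$|\operatorname{Im}\chi|=|\chi|^2\Big|\sum_n\nu_n\sin n\theta\Big|\le|\chi|^2\kappa\,|\sin\theta|.$$
So (14) is at least $|\chi|^2\big(b-\kappa\cos^2(\theta/2)\big)$, which is nonnegative by (13). This proves (V3).

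By Lemma 2 and (12), every feasible policy has cost at least $H(\beta^*)-(b+1)\epsilon$. Let $\epsilon\to0$. ∎

## V. Numerical Results

We illustrate Theorem 2 for exponential service times of mean one and $f_{\max}=\infty$. In the D/M/1 queue, $\mathbb E[\tau_\beta]=1/(1-\zeta)$, where $\zeta\in(0,1)$ solves $\zeta=e^{-\beta(1-\zeta)}$. Condition (6) becomes $\zeta=b(1-\zeta)(1-\beta\zeta)$, and the minimum age is $b\beta^*+1/(1-\zeta)$.

| Erasure probability $r$ | 0 | 0.2 | 0.5 | 0.8 |
|---|---|---|---|---|
| Optimal period $\beta^*$ | 1.93 | 1.78 | 1.56 | 1.33 |
| Minimum average age | 2.25 | 2.71 | 3.95 | 8.20 |

The case $r=0$ is the optimized D/M/1 queue of [1]. By Theorem 2, no feedback-free policy improves on any of these ages. As erasures become more frequent, the optimal sampler accepts a higher load.

## VI. Conclusion

Uniform sampling is an optimal feedback-free policy on every stationary FIFO channel, under every finite frequency limit, exactly when the age penalty is convex. For the average age in a queue with i.i.d. service times, it is also optimal under erasures, with an explicit period. We have not treated erasures combined with nonlinear penalties or with several queues. Channels that reorder samples or drop them on buffer overflow also lie outside our model.

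## References

[1] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012.

[2] R. Talak, S. Karaman, and E. Modiano, "Can determinacy minimize age of information?" arXiv:1810.04371, 2018.

[3] Y. Inoue, H. Masuyama, T. Takine, and T. Tanaka, "A general formula for the stationary distribution of the age of information and its application to single-server queues," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[4] K. Chen and L. Huang, "Age-of-information in the presence of error," in *Proc. IEEE ISIT*, 2016.

[5] J. P. Champati, H. Al-Zubaidy, and J. Gross, "Statistical guarantee optimization for AoI in single-hop and two-hop systems with periodic arrivals," arXiv:1910.09949, 2019.

[6] M. Noroozi and M. Fidler, "A min-plus model of age-of-information with worst-case and statistical bounds," arXiv:2112.11934, 2021.

[7] S. Banerjee and S. Ulukus, "Equidistant-sample or wait-and-sample to minimize age under sampling constraint?" arXiv:2502.18404, 2025.

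[8] M. Wegener and E. A. Jorswieck, "Open-loop transmission with discrete blocklengths: Characterization of AoI-optimal schedules," arXiv:2608.02231, 2026.

[9] Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, and N. B. Shroff, "Update or wait: How to keep your data fresh," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[10] Y. Sun, Y. Polyanskiy, and E. Uysal-Biyikoglu, "Remote estimation of the Wiener process over a channel with random delay," arXiv:1701.06734, 2017.

[11] T. Z. Ornee and Y. Sun, "Sampling and remote estimation for the Ornstein–Uhlenbeck process through queues: Age of information and beyond," *IEEE/ACM Trans. Netw.*, vol. 29, 2021.

[12] B. A. Rogozin, "Some extremal problems in the theory of mass service," *Theory Probab. Appl.*, vol. 11, 1966.

[13] B. Hajek, "The proof of a folk theorem on queuing delay with applications to routing in networks," *J. ACM*, vol. 30, 1983.

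[14] E. Altman, B. Gaujal, and A. Hordijk, *Discrete-Event Control of Stochastic Networks: Multimodularity and Regularity*. Springer, 2003.

[15] F. Baccelli, G. Cohen, G. J. Olsder, and J.-P. Quadrat, *Synchronization and Linearity*. Wiley, 1992.

[16] M. Marinacci and L. Montrucchio, "On concavity and supermodularity," *J. Math. Anal. Appl.*, vol. 344, 2008.

[17] R. T. Rockafellar, *Convex Analysis*. Princeton Univ. Press, 1970.

[18] S. Asmussen, *Applied Probability and Queues*, 2nd ed. Springer, 2003.

## Appendix A: Proof of Lemma 1

Let $a\ge0$ and $t\in(0,T)$, and put $s=t-a$. Then $\Delta(t)>a$ exactly when $s>0$ and $D(s)>t$. Therefore
$$\{t\in(0,T):\Delta(t)>a\}=a+\{s\in(0,T):(D(s)\wedge T)-s>a\}.$$
The nonnegative functions $\Delta(t)$ and $(D(s)\wedge T)-s$ thus have the same distribution under Lebesgue measure on $(0,T)$. ∎

## Appendix B: Proof of Lemma 2

By (V3), $\sigma\ge0$. For a $T$-schedule, let $J=\mathbb E\int_0^Tg(\Delta(t))dt$. We will prove
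$$J\ge cT+\sigma\beta\,(T-n\beta)-o(T).\tag{15}$$
All error terms in this appendix are uniform over $T$-schedules.

Inequality (15) implies the lemma. Indeed, condition on the sampling times of a feasible policy, which are independent of the channel. Keep the samples in $[0,T]$ and add one at time $T$. This gives a $T$-schedule with $n=N(T)+1$ and leaves the age on $[0,T)$ unchanged. If $\sigma\beta=0$, averaging (15) gives the result. If $\sigma\beta>0$, then $\beta=1/f_{\max}$ by (V4), and (2) gives $\liminf_T\mathbb E[T-n\beta]/T\ge0$. The result follows again.

*Step 1: Two reductions.* If $v$ has infinite support, we may assume $n=O(T)$. In that case the channel is a queue with i.i.d. service times and $\mathbb E[Y]>0$. For a suitable constant $a$ and $n_T=\lceil aT\rceil$,
$$\Pr[Y_1+\cdots+Y_{n_T}\le T]\le e^T\big(\mathbb E[e^{-Y}]\big)^{n_T}\le e^{-T}.$$
If $n>n_T+1$, delete samples $n_T+1,\dots,n-1$. Outside the event above, the age on $[0,T]$ does not change. So $J$ changes by at most $Tg(T)e^{-T}=o(T)$, while $\sigma\beta(T-n\beta)$ does not decrease. It suffices to prove (15) for the shortened schedule.

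We may also assume $J\le(c+\sigma\beta)T$, since (15) is otherwise immediate. Let $M=\max_{1\le i\le n}X_i$. The longest gap alone gives $J\ge\int_0^Mg(a)\,da$. Since $g$ grows at least linearly, $M=O(\sqrt T)$.

*Step 2: Replacing the delivery times.* Let $\ell$ be the Lipschitz constant of $g$. For $1\le i\le n$, write $l=i+G_i$. By (V1) and $D_l\ge S_i$,
$$\underline D_l-(D_l\wedge T)\le e_i:=(B_l'-S_i)^++(B_l+S_l-T)^+.$$
Apply Lemma 1, substitute $s=S_i-uX_i$ on each gap, and use (V2). This gives
$$J\ge cT+\sum_{i=1}^nX_i\sum_kv_k\delta_{i-k}-\ell\sum_{i=1}^nX_i\,\mathbb E[e_i].\tag{16}$$

We show that the last sum is $o(T)$. Given $G_i$, both $B_l$ and $B_l'$ have the law of $B$. Put $\psi_T=\mathbb E[(B-\sqrt T)^+]$, which tends to zero. The gaps with $S_i\le\sqrt T$ have total length at most $\sqrt T$, so
$$\sum_{i=1}^nX_i\,\mathbb E[(B_l'-S_i)^+]\le T\psi_T+\sqrt T\,\mathbb E[B].$$

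Let $i_0\ge1$ be the first index with $S_{i_0}>T-\sqrt T$. Since $S_l\le T+G_i\beta$,
$$(B_l+S_l-T)^+\le(B_l-\sqrt T)^++(B_l+G_i\beta)\,\mathbf 1\{G_i\ge i_0-i\}.$$
The gaps with $i_0\le i\le n$ have total length at most $\sqrt T+M$. For $i<i_0$ we use $X_i\le M$ and $\sum_{k\ge1}\mathbf 1\{G\ge k\}=G$. With $B$ and $G$ independent, we obtain
$$\sum_{i=1}^nX_i\,\mathbb E[(B_l+S_l-T)^+]\le T\psi_T+(\sqrt T+M)\,\mathbb E[B+G\beta]+M\,\mathbb E[G(B+G\beta)].$$
Both bounds are $o(T)$.

*Step 3: The quadratic form.* Since $X_i=\delta_i+\beta$ and $\delta$ is supported on $\{1,\dots,n\}$,
$$\sum_{i=1}^nX_i\sum_kv_k\delta_{i-k}=\sum_{i,k\in\mathbb Z}v_k\delta_i\delta_{i-k}+\beta\sum_kv_k\sum_{i=1}^n\delta_{i-k}.\tag{17}$$
By Parseval's identity and (V3), the first term on the right is
$$\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_j\delta_je^{\mathrm ij\theta}\Big|^2\sum_kv_k\cos k\theta\,d\theta\ \ge\ 0.$$

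The inner sum in the second term is $\sum_{i=1}^n\delta_i=T-n\beta$ with at most $|k|$ terms omitted. The second term therefore differs from $\sigma\beta(T-n\beta)$ by at most
$$\beta\sum_k|v_k|\min\{|k|(M+\beta),\,T+n\beta\}.$$
If $v$ has finite support, this is $O(\sqrt T)$. Otherwise $n=O(T)$, and it is $o(T)$ by dominated convergence. Combining (16) and (17) proves (15). ∎

## Appendix C: Proof of Lemma 3

Fix a realization of the channel and put $d(t)=\max_k\Phi_{-k,0}(t_k)$. By (C1), with coordinatewise maxima and minima,
$$d(t\vee t')=d(t)\vee d(t'),\qquad d(t\wedge t')\le d(t)\wedge d(t').$$
Convexity of $g_m$ gives, for all real $d,d',s,s'$,
$$g_m\big((d\vee d')-(s\vee s')\big)+g_m\big((d\wedge d')-(s\wedge s')\big)\le g_m(d-s)+g_m(d'-s').$$
Since $g_m$ is nondecreasing, $(s,t)\mapsto g_m(d(t)-s)$ is submodular. Hence so is its expectation $F$.

By (C2), $F(s+a,t+a\mathbf 1)=F(s,t)$ for all $a$. Also, $F$ is $m$-Lipschitz in $s$ and nondecreasing in $t$. If $\|t'-t\|_\infty\le\epsilon$, then
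$$F(s,t')\le F(s,t+\epsilon\mathbf 1)=F(s-\epsilon,t)\le F(s,t)+m\epsilon.$$
So $F$ is continuous.

Convolve $F$ with a smooth, compactly supported probability density. The result is smooth, submodular, and invariant under a common shift of all coordinates. Its Hessian $(h_{jk})$ thus has nonpositive off-diagonal entries and zero row sums. For every vector $y$,
$$\sum_{j,k}h_{jk}y_jy_k=\sum_{j<k}(-h_{jk})(y_j-y_k)^2\ge0.$$
The smoothed functions are therefore convex, and $F$ is their pointwise limit as the support of the density shrinks to the origin. ∎

## Appendix D: Proof of Theorem 3

In steady state, take $X=X_0$ and
$$W=\sup_{k\ge0}\sum_{j=1}^k(Y_{-j}-X_{1-j}).$$
Let $K$ be the smallest maximizing index in the corresponding expression for $W_\beta$. It depends only on the service times, and $\{K\ge1\}=\{W_\beta>0\}$. It has finite mean, because $W_{\beta'}\ge K(\beta-\beta')$ for $\mathbb E[Y]<\beta'<\beta$. Taking $k=K$ gives
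$$W\ge W_\beta-\sum_{k=0}^{K-1}(X_{-k}-\beta).$$
Multiply by $X_0\ge0$ and take expectations. By independence, the terms with $k\ge1$ vanish, so
$$\mathbb E[XW]\ge\beta\,\mathbb E[W_\beta]-\Pr[W_\beta>0]\operatorname{Var}X.$$
Substituting in (8) proves (9).

For the converse, fix $\gamma\in(1/2,p\wedge1)$ and take $\beta=1$. For small $\epsilon\in(0,1/2)$, let $Y=1+\epsilon$ with probability $\gamma$, and $Y=0$ otherwise. Let $X=1\pm\epsilon$ with equal probabilities.

Kingman's inequality [18] states that $\Pr[W>x]\le e^{-\vartheta x}$ if $\vartheta>0$ and $\mathbb E[e^{\vartheta(Y-X)}]\le1$. Choose $a>0$ with $\gamma e^{2a}<1$. For small $\epsilon$,
$$\mathbb E[e^{a(Y-X)/\epsilon}]\le\gamma e^{2a}+e^{-a/(2\epsilon)}\le1,$$
and the same holds with $X$ replaced by $1$. Hence $\eta:=\mathbb E[(W-\frac12)^+]=o(\epsilon^2)$, and
$$\Pr[W_1>0]\le\gamma+\Pr[W_1>1]<p$$
for small $\epsilon$.

Write Lindley's recursion as $W=(W'+Y-X)^+$, where $W'$, $Y$ and $X$ are independent and $W'$ has the law of $W$. If $Y=1+\epsilon$, then $W=W'+1+\epsilon-X$. If $Y=0$, then $W\le(W'-\frac12)^+$. Taking means gives $\mathbb E[W]\le\mu+\eta$, where $\mu=\gamma\epsilon/(1-\gamma)$. Consequently,
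$$\mathbb E[XW]\le\gamma\big(\mathbb E[W]+\epsilon-\epsilon^2\big)+(1-\gamma)\eta\le\mu-\gamma\epsilon^2+\eta.$$
For uniform sampling, the same recursion gives $\mathbb E[W_1]\ge\gamma(\mathbb E[W_1]+\epsilon)$, so $\mathbb E[W_1]\ge\mu$. By (8), for small $\epsilon$,
$$A(X)-A(1)\le\big(\tfrac12-\gamma\big)\epsilon^2+o(\epsilon^2)<0.\qquad∎$$

## Appendix E: Proof of Theorem 4

*Part (a).* Let $Z\ge0$ be bounded with a smooth density, and put $h(a)=\mathbb E[g(a+Z)]$. The function $h$ is smooth and nondecreasing, and it tends to $g$ as the support of $Z$ shrinks to zero. Since $g$ is not convex, we can choose $Z$ so that $h''$ is negative at some positive point. After adding a constant to $Z$, we may assume $h''(0)=-\lambda<0$. Then $\mu:=h'(0)>0$, because $h'\ge0$.

The channel is a queue followed by the propagation delay $Z$. For small $L>0$, let the service times be a stationary Markov chain on $\{0,L\}$ that never takes the value $L$ twice in a row, with
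$$\Pr[Y_i=L]=\gamma,\qquad1-2\gamma=\frac{3\lambda L}{4\mu}.$$
Take $f_{\max}=8/(7L)$.

Suppose that all gaps lie in $[L/2,L]$. By induction, a sample with service time $L$ never waits. The sample after it spends time $L-x$ in the queue, where $x$ is the gap between the two. All other samples pass through the queue instantly. Since delays are bounded, Lemma 1 shows that, up to a bounded total error, a gap of length $x$ contributes $x\Gamma(x)$ to the expected cost, where
$$\Gamma(x)=\int_0^1\big[\gamma h(L+ux)+\gamma h(L-ux)+(1-2\gamma)h(ux)\big]du.$$
By Taylor's formula, uniformly for $y\in[1/2,1]$,
$$\Gamma(Ly)=c_L+\lambda L^2\varphi(y)+O(L^3),\qquad\varphi(y)=\frac{3y}8-\frac{y^2}6,$$
with $c_L$ independent of $y$.

The function $\varphi$ increases on $[1/2,1]$. For periods of at least $L$, no sample waits, so the cost of uniform sampling is nondecreasing in the period. Every feasible uniform policy therefore costs at least
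$$c_L+\lambda L^2\varphi(7/8)-O(L^3).$$
The policy that alternates the gaps $3L/4$ and $L$ is feasible, and it costs
$$c_L+\lambda L^2\cdot\tfrac47\big[\tfrac34\varphi(\tfrac34)+\varphi(1)\big]+O(L^3).$$
Since $(y\varphi(y))''=\frac34-y$, the function $y\varphi(y)$ is strictly concave on $[3/4,1]$. Hence $\frac47[\frac34\varphi(\frac34)+\varphi(1)]<\varphi(\frac78)$, and the alternating policy is strictly better for small $L$.

*Part (b).* Let $Y=L$ with probability $1/4$, and $Y=0$ otherwise, where $L$ is large. The cost is one minus the *reward*
$$\liminf_{T\to\infty}\frac1T\,\mathbb E\int_0^Te^{-\Delta(t)}dt.$$
In Lemma 1, removing the truncation at $T$ changes the integrand by at most $e^{-(T-s)}$. Therefore
$$\mathbb E\int_0^Te^{-\Delta(t)}dt=\sum_{i=1}^{N(T)}(1-e^{-X_i})\,\mathbb E\big[e^{-(D_i-S_i)}\big]+O(1)$$
for every deterministic policy.

Uniform sampling with $\beta\le L/4$ has $\tau_\beta=\infty$ and reward zero. For $\beta>L/4$, the stationary Lindley equation gives $\mathbb E[(\beta-\tau_\beta)^+]=\beta-L/4$. By convexity, $e^{-t}\le(1-t/\beta)^++e^{-\beta}$ for $t\ge0$. The reward is thus at most
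$$\frac1\beta\Big(1-\frac L{4\beta}\Big)+\frac{e^{-\beta}}\beta\le\frac{1+4e^{-L/4}}L.\tag{18}$$

Now sample in pairs, with a gap $L$ before each pair and a gap $\sqrt L$ inside it. Let $V_k$ be the workload found by pair $k$, and let $\xi_k$ be the number of its samples with service time $L$. Then $V_{k+1}\le(V_k+L\xi_k-L)^+$. Hence $V_k\le LQ_k$, where $Q_1=0$ and $Q_{k+1}=(Q_k+\xi_k-1)^+$.

The chain $Q_k$ moves up with probability $1/16$ and, from positive states, down with probability $9/16$. So $\Pr[Q_k=0]\to8/9$. Given $Q_k=0$, the expected number of samples in pair $k$ with zero delay is $\frac34+\frac9{16}=\frac{21}{16}$. The reward is therefore at least
$$\frac89\cdot\frac{21}{16}\cdot\frac{1-e^{-\sqrt L}}{L+\sqrt L}=\frac{7/6+o(1)}L,$$
which exceeds (18) for large $L$. ∎
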